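\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\xb}{x^\top\beta}

\title{\bf Sharp bounds for the Cox model\\ under dependent censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what right-censored data reveal about the coefficients of the Cox model, and of any linear transformation model with known link, when the baseline is unspecified and censoring may depend arbitrarily on the event time. Existing bounds apply Peterson's inequalities one time point at a time. We show that they can be arbitrarily wide where the coefficient is in fact point identified, and we derive the sharp identified set. It is described by one monotone recursion, which for continuous data is a scalar differential equation. The same description covers positively dependent censoring. The set is convex in the Cox, proportional odds and probit models, and we characterize the links with this property. In the Cox and proportional odds models, a plug-in estimator of the set attains the minimax rate, with discrete as well as continuous covariates. With discrete covariates, and under regularity conditions, its endpoints are asymptotically normal and efficient if the constraint at time zero is slack. If that constraint binds, the set cannot be estimated at the parametric rate.
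\end{abstract}

\section{Introduction}

The \cite{Cox1972} model is usually fitted under the assumption that the event time $T$ and the censoring time $C$ are independent given the covariates. This assumption cannot be verified from the data \citep{Tsiatis1975}, and it is doubtful whenever subjects leave a study for reasons related to their prognosis. \cite{Willems2025} set out to perform Cox regression with no assumption on censoring at all. They impose the model at a fixed time, turn the bounds of \cite{Peterson1976} into moment inequalities, and combine a few time points by intersection or voting. The Cox model, however, ties all time points together through one baseline hazard. Which coefficients are compatible with the data under that model, and how accurately they can be estimated, has to our knowledge remained open.

This paper answers both questions. Theorem~\ref{th:sharp} gives the sharp identified set for every linear transformation model with known link, without any smoothness condition on the data. It can incorporate the knowledge that dependence is positive, and the method also yields sharp bounds on survival probabilities. \cite{Willems2025} leave both topics for future research. Theorem~\ref{th:convex} shows that the set is convex for all common links, and Theorem~\ref{th:ode} reduces its computation to a scalar differential equation. Theorem~\ref{th:rate} gives the minimax rate for estimating the set. Theorem~\ref{th:rootn} gives efficient $\sqrt n$-inference on its endpoints and identifies an obstruction to it. The gain over fixed-time methods can be unbounded: in Example~\ref{ex:gap} the hazard ratio is point identified, while Peterson's inequalities at all times together do not determine the direction of the effect.

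The main idea is the following. Peterson's lower bound says that the model must account for the events observed up to time $t$. In fact it must account for the events observed in every time interval. Since the baseline is shared, an increase forced by one covariate group is passed on to all other groups, which then force further increases. Accumulating them produces the smallest admissible baseline, and a coefficient is compatible with the data exactly when this single baseline respects Peterson's upper bound. The infinite-dimensional nuisance parameter is thereby eliminated. The accumulation also turns out to preserve convexity in the coefficient, so that a strict feasibility condition suffices to control the estimation error.

\subsection{Literature review}

Point identification under dependent censoring requires a restriction on the dependence, typically a known or parametric copula \citep{ZhengKlein1995,HuangZhang2008,Deresa2024}. Exclusion restrictions identify ratios of effects \citep{Shih2026}. Without covariates and without restrictions, \cite{Crowder1991} observed that Peterson's bounds are sharp pointwise but not as bounds on a function, and \cite{Bedford1997} characterized the attainable marginal distributions. Our Lemma~\ref{le:one} is a version of their result, combined with the hazard ratio restriction of \cite{Slud1983}. Our contribution starts where these conditions are linked across covariate values by an unknown baseline.

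For regression, \cite{Szydlowski2019} obtains the sharp set in a parametric mixed proportional hazards model. \cite{Honore2006} and \cite{Kim2023} derive bounds in competing risks models with discretely measured durations. \cite{Sakaguchi2024} leaves both the baseline and the link unspecified. He characterizes a sharp set through measurable selections, notes that it is hard to compute, and bases inference on an outer set. \cite{Komiyama2026} give sharp bounds on the concordance of a fixed prediction rule. The closest work is that of \cite{Willems2025}, whose inequalities are the one-step case of our recursion.

Several of our tools have precedents. For a zero coefficient, our recursion reduces to an integrated envelope of densities, as used by \cite{Kitagawa2021} for instrumental variables. Our convexity result is related to the concavity of ordinal regression likelihoods \citep{Pratt1981}. We use the error bound argument of \cite{Robinson1975} in place of the boundary conditions discussed by \cite{Kaido2022}. The analysis of the endpoints follows the saddle point argument of \cite{Shapiro1991}, with a margin condition of the kind used by \cite{Luedtke2016}.

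\subsection{Paper outline}

Section~\ref{sec:model} introduces the model and derives the identified set. Section~\ref{sec:est} treats estimation and discusses the scope of the results. Appendix~\ref{app:ex} contains examples and Appendix~\ref{app:proofs} contains all proofs.

\section{Model and methodology}\label{sec:model}

We observe independent copies of $W=(Y,\Delta,X)$, where $Y=\min(T,C)>0$ and $X$ has support $\cX\subset\RR^d$. If $\Delta=1$ then $T=Y$, and if $\Delta=0$ we know only that $T\ge Y$. (Section~\ref{sec:disc} comments on the strict inequality.) Fix a horizon $\tau<\infty$. The model is
\begin{equation}\label{eq:model}
\PP(T\le t\mid X=x)=\Lambda\{\alpha(t)+\xb\},\qquad 0\le t\le\tau .
\end{equation}
The link $\Lambda$ is a known, continuously differentiable distribution function on $\RR$ with $\Lambda'>0$, and we write $\bar\Lambda=1-\Lambda$. The \emph{baseline} $\alpha:[0,\tau]\to[-\infty,\infty)$ is any nondecreasing, right-continuous function with $\alpha(0)=-\infty$. The Cox model has $\bar\Lambda(u)=\exp(-e^u)$, and $e^\alpha$ is then the cumulative baseline hazard.

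The data identify
\[
F_\delta(t|x)=\PP(Y\le t,\Delta=\delta\mid X=x),\qquad S_Y=1-F_0-F_1,\qquad L(dt|x)=\frac{F_1(dt|x)}{S_Y(t-|x)} ,
\]
where $L$ is the cumulative event hazard of subjects still under observation. We assume throughout that $S_Y(\tau|X)>0$ almost surely.

\subsection{A preliminary note on dependence and identification}

Fix $\gamma\in[0,1]$. We require that subjects who have dropped out fail at no less than $\gamma$ times the rate of those who remain:
\begin{equation}\label{eq:dep}
\PP(T\in dt,\Delta=0\mid X=x)\ \ge\ \gamma\,\PP(Y<t\le T\mid X=x)\,L(dt|x)\quad\text{on }(0,\tau].
\end{equation}
For $\gamma=0$ this is no restriction, and censoring is \emph{arbitrary}. For $\gamma=1$ it says that the hazard of $T$ is at least the observed hazard, which expresses \emph{positive dependence}. It holds, for instance, when $C$ is stochastically increasing in $T$ given $X$, because then $\PP(C\ge t\mid T=t,X)\le\PP(C\ge t\mid T\ge t,X)$.

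A pair $(\alpha,\beta)$ is \emph{compatible} if some distribution of $(T,Y,\Delta,X)$ satisfies \eqref{eq:model} and \eqref{eq:dep} and reproduces the distribution of $W$. The \emph{identified set} $\cB_I$ consists of all $\beta$ that belong to a compatible pair. It is sharp by definition. For comparison, let $\cB_P$ be the set of $\beta$ such that, for each $t$, some $u\in[-\infty,\infty)$ satisfies
\begin{equation}\label{eq:pet}
F_1(t|x)\le\Lambda(u+\xb)\le1-S_Y(t|x)\quad\text{for almost all }x .
\end{equation}
No combination of fixed-time analyses based on Peterson's bounds can rule out a point of $\cB_P$.

\subsection{The sharp identified set}

Let $K(t|x)=\prod_{(0,t]}\{1-\gamma L(du|x)\}$ be a product integral. For $0\le s<t\le\tau$ put
\[
a_{s,t}(x)=\frac{K(t|x)}{K(s|x)},\qquad b_{s,t}(x)=(1-\gamma)K(t|x)\int_{(s,t]}\frac{F_1(du|x)}{K(u|x)},
\]
and define a continuous nondecreasing map of $[-\infty,\infty]$ into itself by
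\[
\psi_{s,t,x}(u)=\bar\Lambda^{-1}\Big(\big\{a_{s,t}(x)\bar\Lambda(u)-b_{s,t}(x)\big\}_+\Big).
\]
For $\gamma=0$ we have $a_{s,t}=1$ and $b_{s,t}=F_1(t|x)-F_1(s|x)$. Thus $\psi_{s,t,x}(u)$ is the value that the index must reach, starting from $u$, to account for the events observed in $(s,t]$. Given $\beta$ and a partition $0=t_0<\dots<t_J=t$, run the recursion
\begin{equation}\label{eq:rec}
u_0=-\infty,\qquad u_j=\esssup_x\big\{\psi_{t_{j-1},t_j,x}(u_{j-1}+\xb)-\xb\big\},
\end{equation}
where the essential supremum refers to the distribution of $X$. Let $\alpha_\beta(t)$ be the supremum of $u_J$ over all finite partitions of $[0,t]$.

\begin{theorem}\label{th:sharp}
A vector $\beta$ belongs to $\cB_I$ if and only if, for every $t\in(0,\tau]$,
\begin{equation}\label{eq:sharp}
\Lambda\{\alpha_\beta(t)+\xb\}\le1-S_Y(t|x)\quad\text{for almost all }x .
\end{equation}
In that case the right-continuous version of $\alpha_\beta$ is the smallest baseline compatible with $\beta$.
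\end{theorem}

The theorem allows ties, discrete times and arbitrary covariates. For $\gamma=0$, using only the partition with $J=1$ gives \eqref{eq:pet}. Finer partitions add information because the maximizing covariate value can change from one step to the next.

The maps in \eqref{eq:rec} are nonlinear, and there is no evident reason for the resulting set to be connected. Nevertheless, it is convex for all links in common use.

\begin{theorem}\label{th:convex}
\begin{enumerate}[label=(\roman*)]
\item Suppose that $1/\Lambda'$ is convex and, if $\gamma>0$, that $\bar\Lambda/\Lambda'$ is convex. Then the set of compatible pairs is convex. In particular $\cB_I$ is convex, and the identified set of each $\beta_k$ is an interval. So is that of $\PP(T>t\mid X=x)$, for any $t\le\tau$ with $\PP(Y\le t,\Delta=1)>0$.
\item Let $\gamma=0$. If $1/\Lambda'$ is not convex, there is a distribution with three covariate values in $\RR^2$ for which $\cB_I$ is not convex.
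\end{enumerate}
\end{theorem}

The functions $1/\Lambda'$ and $\bar\Lambda/\Lambda'$ equal $\exp(e^u-u)$ and $e^{-u}$ for the Cox link, and $2+e^u+e^{-u}$ and $1+e^{-u}$ for the proportional odds link. For the probit link they are $\sqrt{2\pi}e^{u^2/2}$ and $\int_0^\infty e^{-uv-v^2/2}dv$. All of these are convex.

\subsection{A differential equation for the bounds}\label{sec:ode}

From now on we consider the links $\bar\Lambda(u)=G(e^u)$, where
\begin{equation}\label{eq:G}
G(v)=(1+\kappa v)^{-1/\kappa},\qquad g=-G'=G^{1+\kappa},
\end{equation}
for a known $\kappa\ge0$. The limit $\kappa=0$, with $G(v)=e^{-v}$, is the Cox model, and $\kappa=1$ is the proportional odds model. Write $H=e^\alpha$ and $A(t,x)=G^{-1}\{S_Y(t|x)\}$. Suppose that $F_\delta(\cdot|x)$ has a density $q_\delta(\cdot,x)$ on $[0,\tau]$, and define
\[
\Phi(t,x,H,\beta)=q_1(t,x)\,e^{-\xb}\;\frac{1-\gamma+\gamma\,G(He^{\xb})/S_Y(t|x)}{g(He^{\xb})}.
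\]
Let $H_\beta$ be the solution of
\begin{equation}\label{eq:ode}
H'(t)=\sup_{x\in\cX}\Phi(t,x,H(t),\beta),\qquad H(0)=0,
\end{equation}
set to $+\infty$ from its explosion time onwards, and let
\begin{equation}\label{eq:V}
V(\beta)=\sup_{0<t\le\tau,\ x\in\cX}\ \log\frac{H_\beta(t)e^{\xb}}{A(t,x)} .
\end{equation}

\begin{theorem}\label{th:ode}
Let $\cX$ be compact, let $q_0$ and $q_1$ be continuous on $[0,\tau]\times\cX$, and let $q_1$ and $S_Y$ be positive there. Then $V$ is convex and
\[
\cB_I=\{\beta:V(\beta)\le0\}.
\]
Moreover, let $\beta\in\cB_I$ and $t_0\in(0,\tau]$. A compatible baseline with $H(t_0)=v$ exists if and only if $v\ge H_\beta(t_0)$ and the solution of \eqref{eq:ode} restarted from $H(t_0)=v$ satisfies $H(t)e^{\xb}\le A(t,x)$ on $[t_0,\tau]\times\cX$.
\end{theorem}

The sharp bounds on $\beta_k$ therefore solve a convex program in $d$ variables, whose constraint is evaluated by integrating one scalar equation. The last statement gives the sharp set of survival probabilities $G(ve^{\xb})$.

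Two cases are explicit. Under arbitrary censoring, $\beta=0$ is compatible if and only if
\[
\int_0^t\max_xq_1(u,x)\,du\le\min_x\{1-S_Y(t|x)\}\quad\text{for all }t\le\tau .
\]
In the Cox model with positive dependence, $H_\beta(t)=\int_0^t\max_x\lambda_x(u)e^{-\xb}du$, where $\lambda_x=q_1/S_Y$ is the observed event hazard. For two arms $x\in\{0,1\}$ with cumulative censoring hazards $\Gamma_x=\int q_0/S_Y$, a hazard ratio $r$ is then compatible if and only if
\begin{equation}\label{eq:two}
\int_0^t(r\lambda_0-\lambda_1)_+\le\Gamma_1(t)\quad\text{and}\quad\int_0^t(\lambda_1/r-\lambda_0)_+\le\Gamma_0(t)\quad\text{for all }t\le\tau .
\end{equation}

Finally, letting $t\downarrow0$ in \eqref{eq:V} shows that
\begin{equation}\label{eq:V0}
V(\beta)\ \ge\ V_0(\beta):=\max_{x,x'\in\cX}\log\frac{q_1(0,x)\,e^{(x'-x)^\top\beta}}{q_0(0,x')+q_1(0,x')} .
\end{equation}
We call $V_0\le0$ the \emph{constraint at time zero}. It plays a special role in estimation.

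\section{Estimation procedure}\label{sec:est}

\subsection{Modeling assumptions and the estimator}

Fix constants $c>0$, $\nu>0$ and $M\ge1$. We take the parameter space $\cB=[-M,M]^d$ and, from here on, write $\cB_I$ for its intersection with the identified set. Our assumptions are as follows.
\begin{enumerate}[label=(A\arabic*),noitemsep]
\item The observations $W_1,\dots,W_n$ are independent with distribution $P$, and the link has the form \eqref{eq:G}.
\item $\cX=\mathcal Z\times[0,1]^p$, where $\mathcal Z$ is finite and $p\ge0$. The density of $X$ with respect to counting measure times Lebesgue measure lies in $[c,1/c]$.
\item As functions of $t$ and the $p$ continuous covariates, $q_0$ and $q_1$ have H\"older norm of order $\nu$ at most $1/c$. Moreover $q_1\ge c$ and $S_Y(\tau|x)\ge c$.
\item There is a $\beta^\circ\in\cB$ with $V(\beta^\circ)\le-c$.
\end{enumerate}
In (A3), order $\nu$ refers to H\"older continuity of the derivatives of order $\lceil\nu\rceil-1$, so $\nu=1$ means Lipschitz. Assumption (A4) says that the model fits with some slack. It concerns only the observed distribution, and it is the only geometric condition needed for the rate. Let $\mathcal P$ be the class of distributions satisfying (A2)--(A4), and put
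\[
r_n=\begin{cases}n^{-\nu/(2\nu+1)}&\text{if }p=0,\\ (\log n/n)^{\nu/(2\nu+p+1)}&\text{if }p\ge1.\end{cases}
\]

Let $m=\lceil r_n^{-1/\nu}\rceil$. Divide $[0,\tau]$ into $m$ equal intervals $I$. Divide $\cX$ into cells $J$, each the product of a point of $\mathcal Z$ and a cube of side $1/m$. On $I\times J$, let $\hat q_\delta$ be the positive part of the polynomial $f$ of degree less than $\nu$ that minimizes
\[
\sum_{i:X_i\in J}\Big\{\int_If(t,X_i)^2dt-2f(Y_i,X_i)\one(Y_i\in I,\Delta_i=\delta)\Big\},
\]
or zero if the minimizer is not unique. For $\nu\le1$ this is the histogram. Substitute $\hat q_1$ and $\hat S_Y=1-\int_0^t(\hat q_0+\hat q_1)$ into \eqref{eq:ode} and \eqref{eq:V} to obtain $\hat V$, and set
\[
\hat\cB_I=\{\beta\in\cB:\hat V(\beta)\le0\}.
\]
This set is again convex. We measure its error by the Hausdorff distance $d_H$, taken to be the diameter of $\cB$ if the estimator is empty or undefined.

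\subsection{Theoretical results}

\begin{theorem}\label{th:rate}
Assume (A1).
\begin{enumerate}[label=(\roman*)]
\item $\sup_{P\in\mathcal P}\EE\,d_H(\hat\cB_I,\cB_I)=O(r_n)$.
\item Let $\mathcal Z=\{0,1\}^{d-p}$ and let $c$ be small enough. There is a $c'>0$ such that, for large $n$, every estimator $\tilde\theta$ of $\theta(P)=\max\{\beta_d:\beta\in\cB_I\}$ satisfies
$\sup_{P\in\mathcal P}\EE|\tilde\theta-\theta(P)|\ge c'r_n$.
\end{enumerate}
\end{theorem}

Hence $r_n$ is the minimax rate, both for the set and for a single bound, and for every $\gamma$. At a fixed distribution one can often do much better when the covariates are discrete. Let $p=0$ and $\nu=1$, so that the estimator uses histograms with about $n^{1/3}$ bins. Fix $k$, and let $\theta$ and $\hat\theta$ be the maxima of $\beta_k$ over $\cB_I$ and $\hat\cB_I$. Lower bounds are treated symmetrically. Write
\[
D_\beta(t,x)=H_\beta(t)e^{\xb}-A(t,x).
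\]
A \emph{multiplier} is a finite measure $\mu\ge0$ on $(0,\tau]\times\cX$ with $\theta=\max_{\beta\in\cB}\{\beta_k-\int D_\beta\,d\mu\}$. Let $\mathrm{gap}_\beta(t)$ be the difference between the largest and second largest of the numbers $\Phi(t,x,H_\beta(t),\beta)$, $x\in\cX$.
\begin{enumerate}[label=(A\arabic*),noitemsep,start=5]
\item The bound $\theta$ is attained at a single point $\beta^*$, which is interior to $\cB$ and satisfies $V_0(\beta^*)<0$.
\item The Lebesgue measure of $\{t\in[0,\tau]:\mathrm{gap}_\beta(t)\le\epsilon\}$ is $O(\epsilon)$ as $\epsilon\downarrow0$, uniformly for $\beta$ near $\beta^*$.
\item There is only one multiplier $\mu$.
\end{enumerate}
Assumption (A6) says that the covariate value driving \eqref{eq:ode} changes at transversal crossings. A multiplier exists under (A4) and (A5), so (A7) only asks for uniqueness. Example~\ref{ex:reg} verifies these conditions in a two-arm trial.

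\begin{theorem}\label{th:rootn}
Assume (A1)--(A4) with $p=0$ and $\nu=1$.
\begin{enumerate}[label=(\roman*)]
\item Under (A5)--(A7),
\[
\sqrt n(\hat\theta-\theta)=\frac1{\sqrt n}\sum_{i=1}^n\varphi^*(W_i)+o_P(1),\qquad\varphi^*=-\int\varphi_{t,x,\beta^*}\,d\mu(t,x),
\]
where $\varphi_{t,x,\beta}$ is the bounded, centered function in \eqref{eq:if}. Moreover, $\varphi^*$ is the efficient influence function of $\theta$, so $\hat\theta$ is regular and semiparametrically efficient.
\item Suppose instead that $V_0(\beta)=0$ for some $\beta\in\cB_I$. Then there are distributions $P_n\to P$, satisfying (A2)--(A4) with $c/2$ in place of $c$, and a $c'>0$ with the following property. For large $n$, every estimator of $\cB_I$ has expected Hausdorff error at least $c'n^{-1/3}$ under $P$ or under $P_n$.
\end{enumerate}
\end{theorem}

The second case is not exotic. It includes independent exponential event and censoring times (Example~\ref{ex:exp}).

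\subsection{Discussion}\label{sec:disc}

\textbf{Coverage.} Under Theorem~\ref{th:rootn}(i), confidence limits need no estimate of $\varphi^*$. Split the sample into a fixed number $N\ge2$ of equal parts, and let $\hat\sigma$ be the sample standard deviation of the $N$ resulting estimates. If $\EE\varphi^{*2}>0$, the expansion shows that $\sqrt N(\hat\theta-\theta)/\hat\sigma$ is asymptotically $t_{N-1}$. One-sided limits for the two endpoints then give a confidence interval for the identified interval, and hence for $\beta_k$. Under (A1)--(A4) alone, let $c_n\to0$ with $c_n/r_n\to\infty$. By Lemmas~\ref{le:stab} and~\ref{le:dens}, the set $\{\hat V\le c_n\}$ contains $\cB_I$ with probability tending to one, uniformly over $\mathcal P$.

\textbf{Misspecification.} The model is refuted exactly when no $\beta$ satisfies \eqref{eq:sharp}. Theorem~\ref{th:sharp} therefore gives all testable implications of proportional hazards under dependent censoring.

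\textbf{Ties.} We allow a censored subject to have $T=Y$. In the setting of Theorem~\ref{th:ode}, the construction in Lemma~\ref{le:one} gives $T>Y$ for all censored subjects whenever $V(\beta)<0$, because then $F^*<F_0$ on $(0,\tau]$ and $F_0$ is continuous there. Under (A4) such $\beta$ are dense in $\cB_I$. Requiring $T>Y$ thus leaves the bounds unchanged.

\textbf{Limitations.} The link must be known, and the choice of $m$ uses the smoothness $\nu$. Assumption (A4) excludes point identification, and the normal approximation is pointwise in $P$. The sharp set need not be smaller than $\cB_P$, as Example~\ref{ex:exp} shows. We have not studied finite-sample behavior.

\appendix

\section{Examples}\label{app:ex}

All examples use the Cox link.

\begin{example}[Peterson's bounds can be arbitrarily wide]\label{ex:gap}
Let $\gamma=0$, $\tau=2$ and $X\in\{0,1\}$, with true hazard ratio $r_0>1$. Events in $[0,\tau]$ occur only at times $1$ and $2$. The survival probability at time $j$ is $s_j$ in arm $0$ and $s_j^{r_0}$ in arm $1$, where $e^{-1/r_0}\le s_2<s_1<1$. In arm $0$, those who would fail at time $2$ drop out at time $3/2$. In arm $1$, those who would fail at time $1$ drop out at time $1/2$. Nobody else is censored by $\tau$.

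Let $r=e^\beta$ be compatible. Arm $0$ forces the baseline survival to equal $s_1$ at time $1$ and to be at least $s_2$ at time $2$. Arm $1$ at time $1$ then gives $r\le r_0$. The events observed in arm $1$ during $(1,2]$ require
\[
\int_{s_2}^{s_1}rv^{r-1}dv=s_1^r-s_2^r\ \ge\ s_1^{r_0}-s_2^{r_0}=\int_{s_2}^{s_1}r_0v^{r_0-1}dv .
\]
For $v\ge e^{-1/r_0}$, the function $r\mapsto rv^{r-1}$ is strictly increasing on $(0,r_0]$. Hence $\cB_I=\{\log r_0\}$.

In contrast, the true baseline satisfies \eqref{eq:pet} at all times for every $r\le r_0$ with $1-s_2^r\ge s_1^{r_0}-s_2^{r_0}$. As $s_2\uparrow s_1$, the set $\cB_P$ therefore covers an arbitrarily large part of $(-\infty,\log r_0]$. Taking $s_1$ close to one makes the dropout fraction arbitrarily small.
\end{example}

\begin{example}[Constant hazards]\label{ex:exp}
Let $\cX$ be finite, and let the observed event and censoring hazards be positive constants $\lambda_x$ and $\lambda^c_x$. If $V_0(\beta)\le0$, then $H(t)=t\max_x\lambda_xe^{-\xb}$ is compatible with $\beta$ for $\gamma=1$, and hence for every $\gamma$. Conversely, $\beta\in\cB_P$ implies $V_0(\beta)\le0$, by letting $t\downarrow0$ in \eqref{eq:pet}. So both the identified set and $\cB_P$ equal $\{V_0\le0\}$. Theorem~\ref{th:rootn}(ii) applies as soon as (A4) holds and $\cB$ contains a boundary point of this set.
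\end{example}

\begin{example}[A regular case]\label{ex:reg}
Take two arms, $\gamma=1$ and $\tau=1$, with $\lambda_0=1$, $\lambda_1(t)=2-t$, $\Gamma_0(t)=t$ and $\Gamma_1(t)=t/8$. For $r\in[1,2]$, condition \eqref{eq:two} reduces to $(t+r-2)_+^2/2\le t/8$ for all $t\le1$. The sharp upper bound is thus $r=3/2$, whereas \eqref{eq:two} without the positive parts, its fixed-time analogue, gives $13/8$. Assumption (A4) holds at $r=5/4$ for small $c$. At $r=3/2$ we have $V_0=\log(16/17)<0$. The gap is $|1-(2-t)/r|$, which gives (A6). The only binding constraint is at $(t,x)=(1,1)$, where $\partial D_\beta/\partial\beta=3/4$. So $\mu$ is a point mass of size $4/3$.
\end{example}

\section{Lemmas and theorems}\label{app:proofs}

\subsection{Identification}

\begin{lemma}\label{le:one}
A pair $(\alpha,\beta)$ is compatible if and only if, for almost all $x$, the function $S(t)=\bar\Lambda\{\alpha(t)+\xb\}$ satisfies
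\begin{enumerate}[label=(\alph*),noitemsep]
\item $S(t)\ge S_Y(t|x)$ for all $t\le\tau$;
\item $dS(t)+\gamma S(t-)L(dt|x)+(1-\gamma)F_1(dt|x)\le0$ as a measure on $(0,\tau]$.
\end{enumerate}
Condition (b) is equivalent to $S(t)\le a_{s,t}(x)S(s)-b_{s,t}(x)$ for all $0\le s<t\le\tau$, that is, to
\begin{equation}\label{eq:step}
\alpha(t)+\xb\ge\psi_{s,t,x}\{\alpha(s)+\xb\}\quad\text{for all }0\le s<t\le\tau .
\end{equation}
\end{lemma}

\begin{proof}
We suppress $x$. If $T$ has survival function $S$ and generates the data, then (a) follows from $T\ge Y$. Also $\PP(T\in dt,\Delta=0)=-dS-dF_1$ and $\PP(Y<t\le T)=S(t-)-S_Y(t-)$. Since $dF_1=S_Y(t-)dL$, condition \eqref{eq:dep} is the same as (b).

Conversely, assume (a) and (b), and put $F^*=1-S-F_1$. Then
\[
dF^*\ge\gamma\{S(t-)-S_Y(t-)\}dL\ge0\quad\text{and}\quad F^*\le F_0\quad\text{on }[0,\tau].
\]
Give uncensored subjects $T=Y$. For censored subjects draw $U$ uniformly from $(0,\PP(\Delta=0))$ and set $Y=\inf\{t:F_0(t)\ge U\}$. Set $T=\inf\{t:F^*(t)\ge U\}$ if $U\le F^*(\tau)$, and $T=\max(Y,\tau)+1$ otherwise. Then $T\ge Y$, the observed distribution is reproduced, and $\PP(T\le t)=F_1(t)+F^*(t)=1-S(t)$ on $[0,\tau]$. The construction is measurable in $x$, and \eqref{eq:dep} holds by (b).

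Finally, $K\ge S_Y>0$ and $d(S/K)=\{dS+\gamma S(t-)dL\}/K$. So (b) says that
$S(t)/K(t)+(1-\gamma)\int_{(0,t]}dF_1/K$
is nonincreasing. This is the stated inequality, and it is equivalent to \eqref{eq:step} because $S>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $(\alpha,\beta)$ be compatible. By \eqref{eq:step} and monotonicity of $\psi$, induction gives $\alpha(t_j)\ge u_j$ along every partition. Hence $\alpha\ge\alpha_\beta$, and \eqref{eq:sharp} follows from Lemma~\ref{le:one}(a).

Conversely, assume \eqref{eq:sharp} and put $\alpha_\beta(0)=-\infty$. Fix $s<t$. Take partitions of $[0,s]$ whose final values increase to $\alpha_\beta(s)$, and append $t$ to each. By continuity of $\psi$,
\[
\alpha_\beta(t)+\xb\ge\psi_{s,t,x}\{\alpha_\beta(s)+\xb\}\quad\text{for almost all }x .
\]
Since $\psi_{s,t,x}(u)\ge u$, the function $\alpha_\beta$ is nondecreasing. It is less than $+\infty$ by \eqref{eq:sharp}. Thus, outside a single null set of $x$, the function $S(t)=\bar\Lambda\{\alpha_\beta(t)+\xb\}$ satisfies
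\[
S(t)\ge S_Y(t|x),\qquad S(t)\le a_{s,t}(x)S(s)-b_{s,t}(x)
\]
for all $s<t$ in $(\mathbb Q\cap[0,\tau])\cup\{\tau\}$.

Define $\alpha(t)=\alpha_\beta(t+)$ for $t<\tau$ and $\alpha(\tau)=\alpha_\beta(\tau)$. The functions $S_Y$, $K$ and $F_1$ are right-continuous, so taking limits from the right gives both inequalities for $\alpha$ at all $s<t$. The first one at $t=0$ forces $\alpha(0)=-\infty$. By Lemma~\ref{le:one}, $(\alpha,\beta)$ is compatible. Any other compatible baseline dominates $\alpha_\beta$ and is right-continuous, so it dominates $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
(i) Let $\omega$ be a positive convex function on $\RR$. We first show that the flow of $\dot u=\omega(u)$, set to $+\infty$ after explosion, is convex in its initial value. Let $u_0$ and $u_1$ be trajectories that are finite on $[0,r]$, and let $\bar u=(1-w)u_0+wu_1$. Then $\dot{\bar u}\ge\omega(\bar u)$, so $\int_{\bar u(0)}^{\bar u(r)}du/\omega(u)\ge r$. Hence $\bar u(r)$ is at least the value at time $r$ of the trajectory started from $\bar u(0)$. If either trajectory is infinite at time $r$, the convexity inequality is trivial.

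The map $u\mapsto\bar\Lambda^{-1}\{a\bar\Lambda(u)\}$ is the flow of $\bar\Lambda/\Lambda'$ at time $-\log a$. It is the identity if $\gamma=0$. The map $u\mapsto\bar\Lambda^{-1}(\{\bar\Lambda(u)-b\}_+)$ is the flow of $1/\Lambda'$ at time $b$. Both maps are nondecreasing and convex, so their composition $\psi_{s,t,x}$ is convex. The convexity inequality extends to the argument $-\infty$ by monotonicity.

Therefore \eqref{eq:step} is preserved by convex combinations of pairs. So is condition (a), which reads $\alpha(t)+\xb\le\bar\Lambda^{-1}\{S_Y(t|x)\}$. This proves convexity. If $\PP(Y\le t,\Delta=1)>0$, then $\alpha(t)+\xb$ is a finite affine function of the compatible pair, and its range is an interval.

(ii) The function $\omega=1/\Lambda'$ is continuous and not convex. So there are $u$, $v$ and $\rho$ with $\omega(u)+\omega(v)<\rho<2\omega\{(u+v)/2\}$. Let $\tau=3$, let $\cX=\{0,e_1,e_2\}$ with $e_j$ the unit vectors, and let $\epsilon$ be small.
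\begin{itemize}[noitemsep]
\item Given $X=0$, an event is observed at time $1$ with probability $\Lambda(0)$, and censoring occurs at time $3/2$ with probability $\Lambda(\rho\epsilon)-\Lambda(0)$.
\item Given $X=e_j$, censoring occurs at time $1/2$ with probability $1-2\epsilon$, and an event is observed at time $j+1$ with probability $\epsilon$.
\end{itemize}
In all other cases $Y>3$. The smallest baseline satisfying \eqref{eq:step} equals $-\infty$ before time $1$ and jumps to $0$, $u_2$ and $u_3$ at times $1$, $2$ and $3$, where
\[
\Lambda(u_2+\beta_1)=\Lambda(\beta_1)+\epsilon,\qquad\Lambda(u_3+\beta_2)=\Lambda(u_2+\beta_2)+\epsilon .
\]
Thus $u_3=\epsilon\{\omega(\beta_1)+\omega(\beta_2)\}+o(\epsilon)$. For fixed $\beta$ and small $\epsilon$, condition (a) holds at $e_1$ and $e_2$. At $x=0$ it reduces to $u_3\le\rho\epsilon$. So for small $\epsilon$ the points $(u,v)$ and $(v,u)$ lie in $\cB_I$ and their midpoint does not.
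\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ode}]
We have $G(v)/g(v)=1+\kappa v$, and $1/g(v)$ equals $(1+\kappa v)^{1+1/\kappa}$, or $e^v$ if $\kappa=0$. Hence $\Phi$ is nondecreasing and locally Lipschitz in $H$, and the Picard iterates
\[
H^0=0,\qquad H^{j+1}(t)=\int_0^t\sup_x\Phi(u,x,H^j(u),\beta)\,du
\]
increase to $H_\beta$. Induction on $j$ gives a comparison principle: if $H\ge0$ is nondecreasing and $H'\ge\sup_x\Phi(t,x,H,\beta)$ almost everywhere, then $H\ge H_\beta$.

For $S=G(He^{\xb})$, the absolutely continuous part of Lemma~\ref{le:one}(b) reads $H'\ge\Phi(t,x,H,\beta)$ almost everywhere. Its singular part holds automatically, since $S$ is nonincreasing. Condition (a) reads $He^{\xb}\le A$. So if $V(\beta)\le0$, then $H_\beta$ is compatible with $\beta$.

Conversely, let $H$ be compatible with $\beta$. Both conditions hold on a countable dense set of $x$, and hence on $\cX$ by continuity. The comparison principle gives $H\ge H_\beta$, so $V(\beta)\le0$. The same comparison, started at $t_0$, proves necessity in the last statement. For sufficiency, use $H_\beta$ on $[0,t_0)$ and the restarted solution on $[t_0,\tau]$.

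Log-convexity is preserved by sums, products, positive powers, suprema, integrals and limits. Also, $e^f$ is log-convex whenever $f$ is convex. By induction, each $H^j(t)$ is log-convex in $\beta$, and so is $H_\beta(t)$. Hence $V$ is convex.
\end{proof}

The last argument uses only that $q_1\ge0$ and $S_Y>0$. It therefore also shows that $\hat V$ is convex, and that $D_\beta(t,x)$ and its estimate are convex in $\beta$.

\subsection{Rates of convergence}

In this subsection, $\lesssim$ hides constants that depend only on the class $\mathcal P$ and on $\kappa$. Let $\tilde q_0,\tilde q_1\ge0$ be piecewise continuous. A tilde marks the quantities computed from them in the same way as from $\hat q_0,\hat q_1$. Put
\[
\eta=\sup_{0<t\le\tau}\frac1t\int_0^t\sup_x\sum_{\delta=0}^1|\tilde q_\delta-q_\delta|(u,x)\,du .
\]

\begin{lemma}\label{le:stab}
There is an $\eta_0>0$ such that the following holds for $P\in\mathcal P$ and $\eta\le\eta_0$.
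\begin{enumerate}[label=(\alph*),noitemsep]
\item If $\beta\in\cB$ and $\min\{V(\beta),\tilde V(\beta)\}\le1$, then $|\tilde H_\beta(t)-H_\beta(t)|+|\tilde A(t,x)-A(t,x)|\lesssim\eta t$ and $|\tilde V(\beta)-V(\beta)|\lesssim\eta$.
\item $\tilde\cB_I$ is nonempty and $d_H(\tilde\cB_I,\cB_I)\lesssim\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|\tilde S_Y-S_Y|\le\eta t$. So $\tilde S_Y\ge c/2$ for small $\eta$, the bound on $\tilde A-A$ holds, and $A$ and $\tilde A$ are bounded. By assumption, one of $H_\beta$ and $\tilde H_\beta$ is then bounded on $[0,\tau]$ by a constant $c_1$. As long as both are at most $c_1+1$,
\[
|\tilde H_\beta'-H_\beta'|\lesssim|\tilde H_\beta-H_\beta|+\sup_x|\tilde q_1-q_1|+\sup_x|\tilde S_Y-S_Y| .
\]
Gronwall's inequality gives $|\tilde H_\beta(t)-H_\beta(t)|\lesssim\eta t$ on that interval. For small $\eta$ the level $c_1+1$ is therefore never reached, and the bound holds on $[0,\tau]$. Finally, $A\ge1-S_Y\ge ct$, and $H_\beta(t)\gtrsim t$ because $\Phi\ge q_1e^{-\xb}$. Taking logarithms gives $|\tilde V-V|\le c_2\eta$ for a constant $c_2$.

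(b) Put $w=c_2\eta/c\le1$ and $\beta'=(1-w)\beta+w\beta^\circ$, so that $|\beta'-\beta|\lesssim\eta$. If $V(\beta)\le0$, convexity gives $V(\beta')\le-c_2\eta$, and so $\tilde V(\beta')\le0$. If $\tilde V(\beta)\le0$, then $V(\beta)\le c_2\eta$, and convexity gives $V(\beta')\le0$.
\end{proof}

\begin{lemma}\label{le:dens}
For $\tilde q_\delta=\hat q_\delta$ we have $\EE\min(\eta,1)\lesssim r_n$. If $p=0$ and $\nu=1$, then also $\sup|\hat q_\delta-q_\delta|=O_P(n^{-1/3}\sqrt{\log n})$.
\end{lemma}

\begin{proof}
Let $h=1/m$, and let $\phi$ be the vector of monomials of degree less than $\nu$, rescaled to $I\times J$. The normal equations have the matrix
\[
\hat Q_J=\frac1{n|I|h^p}\sum_i\one_J(X_i)\int_I\phi\phi^\top(t,X_i)\,dt ,
\]
which does not depend on $I$. By (A2), the eigenvalues of $\EE\hat Q_J$ are bounded away from zero. By Bernstein's inequality there is an event, whose complement has probability $O(n^{-1})$, on which all $\hat Q_J^{-1}$ are bounded and each cell contains $\lesssim nh^p$ observations. On this event, comparing $\hat q_\delta$ with a Taylor polynomial of $q_\delta$ gives
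\[
\sup_{I\times J}|\hat q_\delta-q_\delta|\lesssim h^\nu+|Z_{IJ\delta}|,
\]
where
\[
Z_{IJ\delta}=\frac1{n|I|h^p}\sum_i\one_J(X_i)\Big\{\phi(Y_i,X_i)\one(Y_i\in I,\Delta_i=\delta)-\int_I\phi\,q_\delta(t,X_i)\,dt\Big\}.
\]
The vector $Z_{IJ\delta}$ is centered. Its summands and its variance are $\lesssim(nh^{p+1})^{-1}$. Bernstein's inequality and a union bound give $\EE\max|Z_{IJ\delta}|\lesssim\{\log n/(nh^{p+1})\}^{1/2}$. This proves the second claim, and the first one for $p\ge1$.

For $p=0$ we must remove the logarithm. Let $R_j$ be the sum of $|Z_{IJ\delta}|$ over $J$, $\delta$ and the first $j$ intervals. On the above event, $\eta\lesssim h^\nu+\max_{j\le m}R_j/j$. Clearly $\EE R_j\lesssim j(nh)^{-1/2}$. Replacing $W_i$ by an independent copy $W_i'$ changes $R_j$ by
\[
\lesssim(nh)^{-1}\one\{\min(Y_i,Y_i')\le j\tau h\}+j/n .
\]
The Efron--Stein inequality gives $\mathrm{Var}\,R_j\lesssim j/(nh)+j^2/n\lesssim j/(nh)$. Since $R_j$ increases with $j$, it suffices to consider dyadic $j$ and $j=m$. Hence
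\[
\EE\max_jR_j/j\lesssim(nh)^{-1/2}\Big(1+\sum_{l\ge0}2^{-l/2}\Big)\lesssim r_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Part (i) follows from Lemmas~\ref{le:stab} and~\ref{le:dens}, because the loss is bounded.

For (ii), let $\ell:[0,1]\to[1/2,1]$ be smooth, equal to $1$ on $[0,1/4]$ and to $1/2$ on $[1/2,1]$. Put $u(x)=2^{1-x_d}$. Under $P_0$, let $X$ be uniform and
\[
q_1(t,x)=\ell(x_d)\,g\{tu(x)\},\qquad q_0(t,x)=\{u(x)-\ell(x_d)\}\,g\{tu(x)\}.
\]
Both densities are smooth and positive, and $A(t,x)=tu(x)$.

Let $\varrho:\RR\to[0,1]$ be smooth and supported in $(-1,1)$, with $\varrho(0)=1$. Let $h=r_n^{1/\nu}$. Choose $N\asymp h^{-p}$ points $z_j\in[0,1/4]^p$ at mutual distance at least $2h$ in the maximum norm, with $N=1$ if $p=0$. Define $P_j$ by adding
\[
\epsilon h^\nu\varrho(t/h)\prod_{l=1}^p\varrho\{(x_{d-p+l}-z_{jl})/h\}
\]
to $q_1$ and subtracting it from $q_0$. This leaves $S_Y$ and $A$ unchanged. For small $c$ and $\epsilon$, all these distributions satisfy (A2) and (A3).

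If $He^{\xb}\le A$, monotonicity gives $\Phi\le q_1e^{-\xb}/g(A)$. By the comparison principle, $H_\beta(t)\le\lambda t$ whenever
\[
\max_{t,x}q_1e^{-\xb}/g(A)\le\lambda\le\min_xu(x)e^{-\xb}.
\]
Take $\beta^\circ=-(\log2)e_d$. Under every $P_j$, $j\ge0$, the left side is at most $\sqrt2+o(1)$ and the right side is $2$. The choice $\lambda=3/2$ gives $V(\beta^\circ)\le\log(3/4)$, so $P_j\in\mathcal P$ for large $n$.

Under $P_0$, the choice $\beta=0$, $\lambda=1$ gives $\theta(P_0)\ge0$. Under $P_j$, $j\ge1$, apply \eqref{eq:V0} with $x$ having continuous part $z_j$ (or with $x_d=0$ if $p=0$). Let $x'$ equal $x$ except that $x'_d=1$. Every $\beta\in\cB_I$ then satisfies $(1-x_d)\beta_d+\log(1+\epsilon h^\nu)\le0$. Hence $\theta(P_j)\le-\log(1+\epsilon h^\nu)$.

The functions $dP_j/dP_0-1$ are centered, have disjoint supports, and have second moments at most $c_3\epsilon^2h^{2\nu+p+1}$. The $\chi^2$-divergence of $N^{-1}\sum_jP_j^n$ from $P_0^n$ is therefore at most
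\[
N^{-1}\big\{\exp(c_3\epsilon^2nh^{2\nu+p+1})-1\big\}.
\]
For $p=0$ we have $nh^{2\nu+1}=1$. For $p\ge1$ we have $nh^{2\nu+p+1}=\log n$, while $N$ grows polynomially. In both cases the divergence is at most $1$ for small $\epsilon$ and large $n$, so the total variation distance is at most $1/2$. Comparing $\tilde\theta$ with $-\log(1+\epsilon h^\nu)/2$ defines a test whose two error probabilities sum to at least $1/2$. The maximal risk is thus at least $\log(1+\epsilon r_n)/8$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rootn}}

Constants may now depend on $P$. Put $\bar\eta=\sup\sum_\delta|\hat q_\delta-q_\delta|$. By Lemma~\ref{le:dens}, $\bar\eta^2=o_P(n^{-1/2})$. Statements about estimates hold with probability tending to one.

\medskip\noindent\textbf{Step 1: localization and duality.}
The Gronwall argument of Lemma~\ref{le:stab} gives $|H_\beta(t)-H_{\beta^*}(t)|\lesssim|\beta-\beta^*|t$ near $\beta^*$. By (A5) and (A6), we can therefore choose a closed ball $\mathcal N\subset\cB$ around $\beta^*$ and $t_1,c_4>0$ with the following properties. On $\mathcal N$ we have $V\le1$, the bound in (A6) is uniform, and $D_\beta(t,x)\le-c_4t$ for $t\le t_1$. By Lemma~\ref{le:stab}(a), $\hat D_\beta(t,x)\le0$ for $t\le t_1$ and $\beta\in\mathcal N$ as well.

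Let $\hat\beta\in\hat\cB_I$ attain $\hat\theta$. Lemma~\ref{le:stab}(b) and the uniqueness of $\beta^*$ give $\hat\beta\to\beta^*$ in probability. So $\theta$ and $\hat\theta$ are the values of convex programs on $\mathcal N$, with constraints indexed by the compact set $\cT=[t_1,\tau]\times\cX$. A fixed point of $\mathcal N$ on the segment from $\beta^*$ to $\beta^\circ$ satisfies both sets of constraints with slack bounded away from zero. By Lagrange duality for strictly feasible convex programs \citep[Section 8.3]{Luenberger1969}, there are measures $\mu,\hat\mu\ge0$ on $\cT$ with
\[
\theta=\max_{\mathcal N}\Big\{\beta_k-\int D_\beta\,d\mu\Big\},\qquad\hat\theta=\max_{\mathcal N}\Big\{\beta_k-\int\hat D_\beta\,d\hat\mu\Big\}.
\]
Evaluating at the strictly feasible point bounds their masses.

Any measure satisfying the first identity has $\beta^*$ as a maximizer. Since $\beta^*$ is interior to $\mathcal N$, concavity shows that the measure is a multiplier, so it is the one in (A7). As $\hat D\to D$ uniformly on $\mathcal N\times\cT$, every weak limit point of $\hat\mu$ satisfies the first identity. Hence $\hat\mu\to\mu$ weakly, in probability. Now evaluate the second maximum at $\beta^*$ and the first at $\hat\beta$, and use $D_{\beta^*}\le0$ and $\hat D_{\hat\beta}\le0$. This gives
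\begin{equation}\label{eq:sand}
-\int(\hat D_{\beta^*}-D_{\beta^*})\,d\hat\mu\ \le\ \hat\theta-\theta\ \le\ -\int(\hat D_{\hat\beta}-D_{\hat\beta})\,d\mu .
\end{equation}

\medskip\noindent\textbf{Step 2: linearization.}
All bounds in this step are uniform in $\beta\in\mathcal N$, $t$ and $x$. Let $\xi(u)=\xi_\beta(u)$ maximize $\Phi(u,x,H_\beta(u),\beta)$ over $x$. The function $\mathrm{gap}_\beta$ is Lipschitz and vanishes wherever $\xi$ changes. If it has $j$ distinct zeros, then $\{\mathrm{gap}_\beta\le\epsilon\}$ has measure $\gtrsim j\epsilon$ for small $\epsilon$. By (A6), the number of changes of $\xi$ is therefore uniformly bounded.

View $\Phi$ as a smooth function of $(q_1,S_Y,H)$. Let $\Phi_q(u)$, $\Phi_S(u)$ and $\Phi_H(u)$ be its partial derivatives at the true values, with $x=\xi(u)$. Put $U=\hat H_\beta-H_\beta$, which is $O(\bar\eta)$ by Lemma~\ref{le:stab}. The estimated and true values of $\Phi$ differ by $O(\bar\eta)$ at every $x$. So $\xi(u)$ is also the maximizer in the estimated equation unless $\mathrm{gap}_\beta(u)\le c_5\bar\eta$, and in that case using $\xi(u)$ causes an error $O(\bar\eta)$. A Taylor expansion gives
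\[
U'=\Phi_HU+\Phi_q\,(\hat q_1-q_1)(u,\xi)+\Phi_S\,(\hat S_Y-S_Y)(u|\xi)+O(\bar\eta^2)+O(\bar\eta)\one(\mathrm{gap}_\beta\le c_5\bar\eta).
\]
By (A6), the last term integrates to $O(\bar\eta^2)$. Put $E(u,t)=\exp(\int_u^t\Phi_H)$. Solving the linear equation, and expanding $\hat A=G^{-1}(\hat S_Y)$, we obtain
\begin{multline}\label{eq:lin}
(\hat D_\beta-D_\beta)(t,x)=\frac{(\hat S_Y-S_Y)(t|x)}{g\{A(t,x)\}}\\
+e^{\xb}\int_0^tE(u,t)\big\{\Phi_q\,(\hat q_1-q_1)(u,\xi)+\Phi_S\,(\hat S_Y-S_Y)(u|\xi)\big\}du+O(\bar\eta^2).
\end{multline}

\medskip\noindent\textbf{Step 3: the influence function.}
The function $\int_0^t\hat q_\delta(u,x)du$ is the linear interpolant, on the grid, of the empirical version $F_{\delta,n}(t|x)$ of $F_\delta(t|x)$. The interpolation error of $F_\delta$ is $O(m^{-2})$, and the empirical process is asymptotically equicontinuous. The interpolant therefore differs from $F_{\delta,n}$ by $o_P(n^{-1/2})$, uniformly in $t$.

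The weights $u\mapsto\one\{u\le t,\xi(u)=x'\}E(u,t)\Phi_q(u)$ have uniformly bounded variation, by Step 2. Integrating by parts, we may replace $\hat q_1\,du$ by $dF_{1,n}$ in \eqref{eq:lin}, and $\hat S_Y$ by its empirical version, at a cost $o_P(n^{-1/2})$. Define
\begin{multline*}
\zeta_{t,x,\beta}(W)=\frac{\one(X=x,Y>t)}{g\{A(t,x)\}}+e^{\xb}\one\{Y\le t,\Delta=1,X=\xi(Y)\}E(Y,t)\Phi_q(Y)\\
+e^{\xb}\int_0^t\one\{Y>u,X=\xi(u)\}E(u,t)\Phi_S(u)\,du ,
\end{multline*}
and, with $\pi_x=\PP(X=x)$,
\begin{equation}\label{eq:if}
\varphi_{t,x,\beta}(W)=\big\{\zeta_{t,x,\beta}(W)-\EE[\zeta_{t,x,\beta}\mid X]\big\}/\pi_X .
\end{equation}
For fixed $(\Delta,X)$, these are functions of $Y$ with uniformly bounded range and variation. They thus form a Donsker class \citep[Example 19.11]{vdV1998}. Since the sample proportions converge to $\pi_x$, we have uniformly
\[
\sqrt n(\hat D_\beta-D_\beta)(t,x)=n^{-1/2}\sum_i\varphi_{t,x,\beta}(W_i)+o_P(1).
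\]

Wherever $\mathrm{gap}_\beta(u)>0$, the value $\xi_\beta(u)$ is locally constant in $\beta$. Moreover, $Y$ has a density on $[0,\tau]$. By dominated convergence, $\varphi_{t,x,\beta}$ is continuous in $(t,\beta)$ in $L_2(P)$. The process above is therefore asymptotically tight and equicontinuous on $\mathcal N\times\cT$. So in \eqref{eq:sand} we may replace $\hat\beta$ by $\beta^*$ and $\hat\mu$ by $\mu$, at a cost $o_P(n^{-1/2})$. This proves the expansion in (i).

\medskip\noindent\textbf{Step 4: efficiency.}
Let $dP_\epsilon=(1+\epsilon f)dP$, where $f$ is bounded, centered and Lipschitz in $Y$. Such scores are dense in the centered functions of $L_2(P)$. The conditional densities change by $O(\epsilon)$ uniformly, so by Lemma~\ref{le:stab} the model still holds under $P_\epsilon$ for small $\epsilon$. Steps 1 and 2 apply with these densities in place of $\hat q_\delta$. By \eqref{eq:lin}, $D_\beta(t,x)$ changes by $\epsilon\EE[\varphi_{t,x,\beta}f]+O(\epsilon^2)$, uniformly. By \eqref{eq:sand},
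\[
\theta(P_\epsilon)=\theta+\epsilon\EE[\varphi^*f]+o(\epsilon).
\]
Hence $\varphi^*$ is the efficient influence function. An estimator that is asymptotically linear in this function is regular and efficient \citep[Lemma 25.23]{vdV1998}.

\medskip\noindent\textbf{Step 5: the constraint at time zero.}
We prove (ii). Assumption (A4) and \eqref{eq:V0} with $x=x'$ give $q_0(0,x)>0$ for all $x$. Let $h=n^{-1/3}$. Obtain $P_n$ by adding $\epsilon h\varrho(t/h)$ to $q_1$ and subtracting it from $q_0$, with $\varrho$ as in the proof of Theorem~\ref{th:rate}. For small $\epsilon$ and large $n$, the distribution $P_n$ satisfies (A2)--(A4) with constant $c/2$, where (A4) follows from Lemma~\ref{le:stab}(a). As before, the total variation distance between $P_n^n$ and $P^n$ is at most $1/2$.

The perturbation raises $V_0$ everywhere by $\gtrsim\epsilon h$. Since $V_0$ is Lipschitz, the point $\beta\in\cB_I(P)$ with $V_0(\beta)=0$ lies at distance $\gtrsim\epsilon h$ from $\cB_I(P_n)$. Thus $d_H\{\cB_I(P),\cB_I(P_n)\}\gtrsim\epsilon n^{-1/3}$, and the testing argument used for Theorem~\ref{th:rate}(ii) completes the proof.\qed

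\end{document}
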